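\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ball}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\begin{document}

\title{Inverting the Collins--Wigner relation: two focal stacks identify a coherent beam among all partially coherent beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small The intensities behind rotationally symmetric Collins systems form a Radon transform of the entangled Wigner function, and this transform is not injective. We prove that one further through-focus stack, recorded behind a fixed cylindrical lens, identifies every coherent beam of finite divergence among all partially coherent beams. Nothing is assumed about zeros, vortices or the support. In $d$ transverse dimensions a set of cylindrical lenses achieves this if and only if their directions span at least $d-1$ dimensions. In the frequency domain the only hypothesis is a finite beam width. For two-dimensional beams of rank $N$ with exponentially decaying spectrum, $2N$ stacks always suffice and $O(\sqrt{N})$ suffice generically.}
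\end{abstract}

In Ref.~\cite{FH} Fan and Hu described a two-mode state by its wave function $\psi(\eta)$, $\eta=\eta_1+i\eta_2$, in the entangled state representation. They attached to it the Wigner function
\begin{equation}
W(\sigma,\gamma)=\int\frac{\dd^2\eta}{\pi^3}\,\psi(\sigma+\eta)\psi^*(\sigma-\eta)e^{\eta\gamma^*-\eta^*\gamma},
\end{equation}
and showed that its Radon transform
\begin{equation}
R(\eta)=\pi\int\delta(\eta_1-D\sigma_1-B\gamma_2)\,\delta(\eta_2-D\sigma_2+B\gamma_1)\,W(\sigma,\gamma)\,\dd^2\sigma\,\dd^2\gamma \label{radon}
\end{equation}
is the output intensity given by the Collins formula \cite{Col} for a rotationally symmetric system. (The sign convention for $B$ will play no role.) The transform was introduced with a view to reconstructing $W$, but its inversion was not discussed.

In fact (\ref{radon}) cannot be inverted. Different beams can have the same intensity throughout space \cite{GSG}, the simplest example being the vortex pair
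\begin{equation}
(x_1\pm ix_2)\,e^{-|x|^2/2}. \label{vortex}
\end{equation}
In one transverse dimension the intensities in all planes do determine a coherent field \cite{Jam}. Pineau, Ramos and Taylor \cite{PRT} recently proved that an interval of planes is enough, for $L^2$ fields and a large class of potentials, and they used (\ref{vortex}) to exclude an extension to higher dimensions. Fang and Hou \cite{FaHo} proved that, already in one dimension, finitely many Collins systems never suffice.

Two remedies based on lenses are well known. Phase-space tomography \cite{RBM} recovers every state, but it scans a two-parameter family of astigmatic systems. The transport-of-intensity equation \cite{Tea} needs much less, and its usual uniqueness theorem requires an intensity without zeros \cite{GRN}. Nugent, Peele, Chapman and Mancuso \cite{NPCM} observed that cylindrical curvature supplies the whole transverse current, even when vortices are present. The current, however, says nothing about the relative phase or the mutual coherence of regions separated by zeros. A further practical difficulty is that coherence is seldom known in advance, so one wants a pure state to be determined among \emph{all} states, in the sense of \cite{Chen}.

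This leads to the following question. Can (\ref{radon}) be completed by finitely many one-parameter families of Collins systems so that a coherent beam, whatever its zeros, is distinguished from every other beam, coherent or not? We answer it for all beams of finite divergence and find the exact number of cylindrical lenses needed. We then treat beams of finite rank.

We work with $x\in\R^d$ and unit wavenumber. A state is a positive operator $\varrho=\sum_j|v_j\rangle\langle v_j|$ of trace one on $L^2(\R^d)$. We collect its modes into the $\ell^2$-valued field $V=(v_j)$, and write $\langle\cdot,\cdot\rangle$ for the inner product of $\ell^2$, antilinear in the first entry. The divergence of the beam is $\tr\varrho P^2=\int|\nabla V|^2\dd x$, where $P=-i\nabla$. A thin lens is a real symmetric matrix $K$, and the \emph{stack} behind it is
\begin{equation}
I_K(t,x)=\bigl|e^{it\Delta/2}\bigl(e^{-ix\cdot Kx/2}V\bigr)(x)\bigr|^2 .
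\end{equation}
This is the Collins intensity for $A=1-tK$, $B=t$, $C=-K$, $D=1$. Negative $t$ refers to planes, real or virtual, in front of the lens. The stack is \emph{complete} if $t$ runs over $\R$. Let
\begin{equation}
\chi_\varrho(\xi,y)=\tr\varrho\,e^{i(\xi\cdot X+y\cdot P)}=\int e^{i\xi\cdot x}\,\langle V(x-\tfrac y2),V(x+\tfrac y2)\rangle\,\dd x \label{chi}
\end{equation}
be the Fourier transform of the Wigner function. The system carries $X$ into $(1-tK)X+tP$, so
\begin{equation}
\int e^{i\zeta\cdot x}I_K(t,x)\,\dd x=\chi_\varrho\bigl((1-tK)\zeta,\,t\zeta\bigr). \label{slice}
\end{equation}
For $d=2$, $K=0$, $x=(\sigma_1,\sigma_2)$ and $p=(\gamma_2,-\gamma_1)$, this is the Fourier form of (\ref{radon}), with $t=B/D$ and $\eta$ rescaled. Taking $\zeta=y/t$ and $t\to\infty$ shows that the complete lens-free stack determines the far-field intensity $|\hat V|^2$, and hence the divergence.

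Now fix a unit vector $u\in H^1(\R^d)$, lenses $K_1,\dots,K_m$, a number $t_*>0$ and a sequence of nonzero distances $t_n\to0$. Suppose that a state $\varrho$ shares with $|u\rangle\langle u|$
\begin{itemize}
\item[(a)] the lens-free intensities $I_0(t,\cdot)$ for $|t|<t_*$;
\item[(b)] the divergence;
\item[(c)] the intensities $I_{K_l}(t_n,\cdot)$ for all $l$ and $n$.
\end{itemize}
About the lenses we assume that
\begin{equation}
\xi,\ K_1\xi,\ \dots,\ K_m\xi\quad\text{span }\R^d\text{ for at least one }\xi. \label{span}
\end{equation}
Our aim is to deduce $\varrho=|u\rangle\langle u|$.

We first recover the current, following the idea of \cite{NPCM}. Put $J_u=\im(u^*\nabla u)$, $J_V=\im\langle V,\nabla V\rangle$ and $Z=\chi_\varrho-\chi_{|u\rangle\langle u|}$. By (b) we have $V\in H^1$, so $Z$ is continuously differentiable in $y$, and
\begin{equation}
\nabla_yZ(\xi,0)=i\int e^{i\xi\cdot x}(J_V-J_u)\,\dd x .
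\end{equation}
By (a) and (\ref{slice}), $Z(\xi,t\xi)=0$ for small $t$, whence $\xi\cdot\nabla_yZ(\xi,0)=0$. By (c), for $t=t_n$ with $n$ large, $Z(\xi,\cdot)$ also vanishes at
\[
t(1-tK_l)^{-1}\xi=t\xi+t^2K_l(1-tK_l)^{-1}\xi .
\]
Integrate $\nabla_yZ$ along the segment joining these two zeros, divide by $t^2$ and let $n\to\infty$. This gives $K_l\xi\cdot\nabla_yZ(\xi,0)=0$. Condition (\ref{span}) says that a certain polynomial in $\xi$ is nonzero, so the vectors span $\R^d$ for almost every $\xi$. Therefore $J_V=J_u$.

Next we use the positivity of $\varrho$, through the identity behind the von Weizs\"acker bound on kinetic energy. Since $|V|=|u|$, we have $\langle V,\nabla V\rangle=u^*\nabla u+i(J_V-J_u)$. Both $\nabla u$ and $\nabla V$ vanish almost everywhere on $\{u=0\}$. Expanding the square gives
\begin{equation}
\int_{u\ne0}\Bigl|\nabla V-V\frac{\nabla u}{u}\Bigr|^2=\int\bigl(|\nabla V|^2-|\nabla u|^2\bigr)-2\int_{u\neq0}(J_V-J_u)\cdot\frac{J_u}{|u|^2}. \label{square}
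\end{equation}
The right side is zero, so
\begin{equation}
u\nabla v_j=v_j\nabla u\quad\text{almost everywhere, for every }j. \label{wronsk}
\end{equation}

The fields need not be continuous, so (\ref{wronsk}) must be integrated with care. Choose representatives that are locally absolutely continuous on almost every line parallel to a coordinate axis \cite[Thm.~2.1.4]{Zie}. On almost every such line, $V/u$ is constant on each interval where $u\ne0$. Call these lines good. Let $S_\lambda$ be the set of points $x$ such that the $d$ lines through $x$ are good and contain no zero of $u$ within distance $\lambda$ of $x$. As $\lambda\to0$ these sets exhaust $\{u\ne0\}$ up to a null set. Hence there are $\lambda>0$ and a cube $\Omega$ of side less than $\lambda$ with $|\Omega\setminus S_\lambda|<|\Omega|/(2d)$.

Join $x\in\Omega$ to $x'\in\Omega$ by changing one coordinate at a time. When $(x,x')$ is uniformly distributed, so is each vertex of the path. Thus for at least half of the pairs the first $d$ vertices lie in $S_\lambda$, and then $V/u$ has the same value at $x$ and $x'$. By Fubini's theorem there is $\mathbf e\in\ell^2$, necessarily of norm one, such that
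\[
E=\{x:\ u(x)\ne0,\ V(x)=u(x)\mathbf e\}
\]
has positive measure. On a good line, $E$ is a union of components of $\{u\neq0\}$. The increment of $1_Eu$ over any interval of that line is therefore at most the integral of $|u'|$, and so $1_Eu\in H^1$. Set $v=\langle\mathbf e,V\rangle\in H^1$. By (a) and the Cauchy--Schwarz inequality we have arrived at
\begin{equation}
|E|>0,\qquad 1_Eu\in H^1,\qquad v=u\ne0\ \text{on }E,\qquad |e^{it\Delta/2}v|\le|e^{it\Delta/2}u|\ \text{ for }|t|<t_*. \label{touch}
\end{equation}

The main step is to show that (\ref{touch}) forces $v=u$ everywhere. The argument of \cite{PRT} is not available: it uses equality of the moduli, and it needs the diagonal of $\R^d\times\R^d$ to be a hypersurface. Instead we make the distance complex. For $\re z\ge0$ write $f(z,x)=e^{z\Delta}f(x)$, so that $z=it/2$ is propagation and $z=s>0$ is diffusion. With $w=u-v$, we shall prove by induction on $n\geq1$ that
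\begin{equation}
w(s,x)=o(s^{2n-1})\quad\text{as }s\downarrow0,\quad\text{for almost every }x\in E. \label{flat}
\end{equation}

For $n=1$ we use the $L^2$ differentiability of Sobolev functions \cite[Thm.~3.4.2]{Zie}: if $f\in H^1$, then for almost every $x_0$ the mean of $|f(x)-f(x_0)-\nabla f(x_0)\cdot(x-x_0)|^2$ over the ball $\Ball(x_0,r)$ is $o(r^2)$. Applied to $1_Eu$, this gives
\begin{equation}
|\Ball(x_0,r)\setminus E|=O(r^{d+2})\quad\text{for almost every }x_0\in E. \label{dense}
\end{equation}
Both $w$ and $\nabla w$ vanish almost everywhere on $E$, so the mean of $|w|^2$ over $\Ball(x_0,r)$ is $o(r^2)$. As $w=0$ on $E$, (\ref{dense}) and the Cauchy--Schwarz inequality show that the mean of $|w|$ is also $o(r^2)$. Writing the heat kernel as a superposition of ball averages, we obtain by dominated convergence
\[
|w(s,x_0)|\le c_d\int_0^\infty\lambda^{d+1}e^{-\lambda^2/4}\avg_{\Ball(x_0,\lambda\sqrt s)}|w|\;\dd\lambda=o(s).
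\]

The induction step rests on two estimates. The first controls the dependence on $z$, and is a form of the maximal estimate of Sj\"olin and Vega \cite{SV}. For a Schwartz function $f$,
\[
f(z,x)=\int_0^\infty e^{-z\lambda^2}f_\lambda(x)\,\dd\lambda,\qquad f_\lambda(x)=(2\pi)^{-d/2}\int_{|p|=\lambda}e^{ip\cdot x}\hat f(p)\,\dd S(p).
\]
Split the sphere into $2d$ pieces, on each of which one of the inequalities $\pm p_j\ge\lambda/\sqrt d$ holds, and apply Plancherel's theorem in the other $d-1$ variables. On any ball $\Ball$ this gives $\|f_\lambda\|_{L^2(\Ball)}\le c_\Ball\|\hat f\|_{L^2(|p|=\lambda)}$. Let $\|\cdot\|_*$ denote the supremum over $\re z\ge0$. Integration in $\lambda$ and the Cauchy--Schwarz inequality yield
\begin{equation}
\int_\Ball\|f(\cdot,x)\|_*^2\,\dd x\le c'_\Ball\|f\|_{H^{3/4}}^2. \label{max}
\end{equation}
By approximation (\ref{max}) holds for $f\in H^1$, and for almost every $x$ the function $f(\cdot,x)$ is bounded and continuous on $\re z\geq0$ and holomorphic inside. Apply (\ref{max}) to $f(\cdot+y)-f$, whose squared $H^{3/4}$ norm is $O(|y|^{1/2})$. Average over $|y|<2^{-j}$ and sum over $j$ with weights $2^{j/4}$. The sum converges, so for almost every $x_0$
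\begin{equation}
\avg_{x\in\Ball(x_0,r)}\|f(\cdot,x)-f(\cdot,x_0)\|_*^2=O(r^{1/4})\qquad(r\to0). \label{holder}
\end{equation}

The second estimate is a quantitative form of the local Hopf lemma of Baouendi and Rothschild \cite{BR}. Let $F$ be continuous on the half-disc $|z|\le b$, $\re z\ge0$, and holomorphic inside, with
\begin{equation}
|F|\le M,\qquad \re F(it)\ge0\ \ (|t|\le b),\qquad F(s)=o(s^{2n-1})\ \ (s\downarrow0). \label{hopfhyp}
\end{equation}
Put $\dd\mu=\pi^{-1}\re F(it)\,\dd t$ on $[-b,b]$, and define $h$ by
\begin{equation}
F(z)=\int\frac{\dd\mu(t)}{z-it}+h(z). \label{herglotz}
\end{equation}
The real part of the integral is a Poisson integral, so $|\re h|\le2M$ and $\re h$ vanishes on the open diameter. By reflection $h=\sum h_jz^j$ is holomorphic in $|z|<b$. Its coefficients are real for odd $j$ and imaginary for even $j$, and $|h_j|\le4Mb^{-j}$ for $j\ge1$. Thus
\[
\frac{\re F(s)}{s}=\int\frac{\dd\mu(t)}{s^2+t^2}+h_1+h_3s^2+\dots=o(s^{2n-2}).
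\]
Letting $s\downarrow0$ gives $\int t^{-2}\dd\mu=-h_1$ by monotone convergence. Now insert $(s^2+t^2)^{-1}=t^{-2}-s^2t^{-2}(s^2+t^2)^{-1}$, divide by $s^2$ and repeat. We find
\begin{equation}
\int t^{-2j}\dd\mu=(-1)^jh_{2j-1}\le4Mb^{1-2j},\qquad1\le j\le n. \label{moments}
\end{equation}
We may therefore expand the kernel in (\ref{herglotz}) in powers of $s$ up to order $2n-1$, with remainder $s^{2n}(it)^{-2n}(s-it)^{-1}$. The remainder contributes $o(s^{2n-1})$ by dominated convergence. By (\ref{hopfhyp}) the terms of $F$ of degree at most $2n-1$ must then cancel, and
\begin{equation}
g(s):=\frac{F(s)}{s^{2n}}=(-1)^n\Phi(s)+h_{2n}+O(s),\qquad\Phi(s)=\int\frac{t^{-2n}\dd\mu(t)}{s-it}.
\end{equation}
For $s\le b/2$ the constant in $O(s)$ depends only on $n,b,M$. Since $h_{2n}$ is imaginary, $\re\Phi(s)\le|g(s)|+O(s)$. For $0<s'\le s$ we have $|s'-it|\ge(s'/s)|s-it|$, and so
\[
|\Phi(s')-\Phi(s)|\le\int\frac{s\,t^{-2n}\dd\mu}{|s-it|\,|s'-it|}\le\frac{s}{s'}\re\Phi(s).
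\]
Hence $|g(s')|\le2(s/s')(|g(s)|+O(s))$. Multiplying by $s'^{2n}$ and using $2n-1\ge1$, we get
\begin{equation}
|F(s')|\le2\,\frac{s'}{s}\bigl(|F(s)|+c_{n,b,M}\,s^{2n+1}\bigr),\qquad0<s'\le s\le b/2. \label{hopf}
\end{equation}
Moreover, if (\ref{hopfhyp}) holds for every $n$, then (\ref{moments}) forces $\mu=0$. In that case $F=h$ is holomorphic at the origin and vanishes there to infinite order, so $F\equiv0$.

We can now pass from $n$ to $n+1$ in (\ref{flat}). Fix $x_0\in E$ at which (\ref{dense}) holds and (\ref{holder}) holds for $f=u$ and $f=w$. Choose $0<b<t_*/2$ so that $|u(z,x_0)|\ge\frac34|u(x_0)|$ on the half-disc of radius $b$. Let
\[
G=\bigl\{x\in E:\ \|u(\cdot,x)-u(\cdot,x_0)\|_*+\|w(\cdot,x)-w(\cdot,x_0)\|_*\le\tfrac14|u(x_0)|\bigr\}.
\]
By Chebyshev's inequality,
\begin{equation}
|\Ball(x_0,r)\setminus G|=O(r^{d+1/4}). \label{good}
\end{equation}
For $x\in G$, $|u(z,x)|$ is bounded above and away from zero on the half-disc, uniformly in $x$. The last inequality in (\ref{touch}) holds for almost every $x$ at all rational $t$, and hence, by continuity, at all $|t|<t_*$. After a null set is removed from $G$, the functions
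\[
F_x(z)=\frac{w(z,x)}{u(z,x)}=1-\frac{v(z,x)}{u(z,x)}
\]
therefore satisfy (\ref{hopfhyp}) with a common $M$. From (\ref{hopf}),
\begin{equation}
|w(s',x)|\lesssim\frac{s'}{s}\bigl(|w(s,x)|+s^{2n+1}\bigr),\qquad x\in G. \label{back}
\end{equation}
Here and below the constant in $\lesssim$ is independent of $s$, $s'$ and the variable point.

Inequality (\ref{back}) says that on $G$ the function $w$ was much smaller at earlier diffusion times. But diffusion cannot increase a maximum. To exploit this, put $\epsilon=1/(20d)$ and
\[
s'=s^{1+\epsilon},\qquad r=s^{1/2-\epsilon},\qquad r'=s^{1/2+\epsilon},\qquad Q_j(s)=\sup_{\Ball(x_0,jr)}|w(s,\cdot)|.
\]
Fix $j\geq1$ and let $y\in\Ball(x_0,(j+1)r)$. Because $(\frac12-\epsilon)(d+\frac14)>(\frac12+\epsilon)d$, (\ref{good}) shows that for small $s$ the set $G$ fills at least half of $\Ball(y,r')$, uniformly in $y$.

Since $w\in L^2$, we have $|\partial^\alpha w(s',\cdot)|\lesssim s'^{-d/4-|\alpha|/2}$. On $\Ball(y,r')$, the function $w(s',\cdot)$ thus differs from its Taylor polynomial of degree $q-1$ at $y$ by $O(s'^{-d/4}s^{q\epsilon/2})$. We fix $q$ so large that this is $O(s^{2n+2})$. By the Remez inequality \cite{BG}, the maximum modulus of a polynomial on a ball is at most a constant, depending only on $d$ and the degree, times its supremum on any subset of half the measure. Together with (\ref{back}) this gives
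\begin{equation}
|w(s',y)|\lesssim s^\epsilon\bigl(Q_{j+2}(s)+s^{2n+1}\bigr)\quad\text{for all }y\in\Ball(x_0,(j+1)r).
\end{equation}
Now $w(s,\cdot)=e^{(s-s')\Delta}w(s',\cdot)$. The heat kernel is positive with unit mass, and its mass outside radius $r$ is $O(\exp(-s^{-2\epsilon}/8))$. Since $|w(s',\cdot)|\lesssim s'^{-d/4}$ everywhere, that part contributes less than any power of $s$. Consequently
\begin{equation}
Q_j(s)\lesssim s^\epsilon\bigl(Q_{j+2}(s)+s^{2n+1}\bigr).
\end{equation}
Iterating a fixed finite number of times and ending with $Q_j(s)\lesssim s^{-d/4}$, we obtain $|w(s,x_0)|\le Q_1(s)\lesssim s^{2n+1+\epsilon}$. Almost every $x_0\in E$ was admissible, so the induction is complete.

For almost every $x\in E$, the function $F_x$ now satisfies (\ref{hopfhyp}) for every $n$ on some half-disc, so it vanishes identically. By analytic continuation in $z$, $w(1,x)=0$ almost everywhere on $E$. But $w(1,\cdot)=e^{\Delta}w$ is real analytic on $\R^d$, so it is zero, and $w=0$. Thus $v=u$, and
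\[
\langle u|\varrho|u\rangle=\sum_j\Bigl|\int u^*v_j\Bigr|^2\ge\Bigl|\int u^*v\Bigr|^2=1 .
\]
For a positive operator of trace one this means $\varrho=|u\rangle\langle u|$.

It remains to read off (\ref{span}). For cylindrical lenses $K_l=\kappa_l\mathbf n_l\mathbf n_l^{T}$ with $\kappa_l\ne0$, it holds exactly when the directions $\mathbf n_l$ span at least $d-1$ dimensions. If they span fewer, choose the $x_1$ and $x_2$ axes orthogonal to all of them. The lenses then act only on the remaining variables, and the two beams (\ref{vortex}) have identical complete stacks. For $d=2$ and arbitrary lenses, (\ref{span}) fails only when every $K_l$ is scalar, and then (\ref{vortex}) is again a counterexample. We have proved our main conclusion.

\medskip\noindent\textbf{Theorem 1.} \emph{Let the lenses satisfy (\ref{span}) and let $u\in H^1(\R^d)$ be a unit vector. The only state that shares the data (a)--(c) with $u$ is $|u\rangle\langle u|$. In particular, the complete stacks $I_0,I_{K_1},\dots,I_{K_m}$ determine every such $u$ among all states. If the lenses are cylindrical, or if $d=2$, condition (\ref{span}) is also necessary. The least number of cylindrical lenses is $d-1$.}

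\medskip
In the entangled state representation the theorem reads as follows. Fix any $\kappa\ne0$. The transform (\ref{radon}), together with the single family
\begin{equation}
R_\kappa(t,\eta)=\pi\int\delta\bigl(\eta_1-(1-\kappa t)\sigma_1-t\gamma_2\bigr)\,\delta(\eta_2-\sigma_2+t\gamma_1)\,W(\sigma,\gamma)\,\dd^2\sigma\,\dd^2\gamma,
\end{equation}
singles out the Wigner function of any $\psi\in H^1(\R^2)$ among those of all two-mode density operators. The integrals are understood in the sense of (\ref{slice}). Physically, the two stacks both fix the phase and certify that the beam is coherent.

The same proof identifies a large class of beams for which (\ref{radon}) needs no supplement. Suppose that $u=ae^{iS}$, where $a$ is real and $S$ is real and locally Lipschitz, so that $J_u=|u|^2\nabla S$. Data (a) alone gave $\xi\cdot\nabla_yZ(\xi,0)=0$, that is, $\nabla\cdot(J_V-J_u)=0$ with $J_V-J_u\in L^1$. Test this equation against $\phi(x/\lambda)S_M$, where $\phi$ is a smooth cutoff equal to one near the origin and $S_M$ is $S$ truncated at $\pm M$. Let $\lambda\to\infty$ and then $M\to\infty$. Since
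\[
|J_V-J_u|\,|\nabla S|\le(|\nabla V|+|\nabla u|)\,|\nabla u|\in L^1,
\]
we obtain $\int(J_V-J_u)\cdot\nabla S=0$. The right side of (\ref{square}) again vanishes, and (c) was not used after that point.

\medskip\noindent\textbf{Theorem 2.} \emph{A unit vector $u=ae^{iS}\in H^1(\R^d)$, with $a$ real and $S$ real and locally Lipschitz, is determined among all states by (a) and (b) alone. The amplitude $a$ may change sign, and no condition is placed on its zero set.}

\medskip
We turn to beams that are themselves partially coherent, and take $d=2$. Low rank has been used experimentally to reduce the data in phase-space tomography \cite{Tian}; here we count the stacks that guarantee uniqueness. Let $\varrho_0=\sum_{j=1}^N|u_j\rangle\langle u_j|$ have linearly independent modes with $e^{c|p|}\hat u_j\in L^2$ for some $c>0$. Then $U=(u_j):\R^2\to\mathbb C^N$ is real analytic. Define the \emph{order} $k$ of $\varrho_0$ as the least integer such that the vectors $\partial^\beta U(x)$, $|\beta|\le k$, span $\mathbb C^N$ at some point.

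The maximal dimension of this span is one for $|\beta|=0$, and it increases with each further derivative until it reaches $N$. Indeed, if it stalled, the span would be constant on some ball, and by analyticity it would contain every value of $U$. Hence $k\le N-1$. Outside the zero set of a determinant formed from the Taylor coefficients of $U$ at the origin, $k$ is the least integer with $(k+1)(k+2)/2\ge N$. In this generic case $2k+1\le\sqrt{8N-7}$.

Take $m=2k+2$ lenses $K_l=\mathrm{diag}(\kappa_l,0)$ with distinct powers, one of them zero, and let a state $\varrho$ have the same complete stacks as $\varrho_0$. Then $|\hat V|=|\hat U|$, so $V$ is also real analytic, and $Z=\chi_\varrho-\chi_{\varrho_0}$ is analytic in $y$. Fix $\xi$ with $\xi_1\xi_2\ne0$. By (\ref{slice}), $Z(\xi,\cdot)$ vanishes on the $m$ distinct analytic curves
\[
y_1=\varphi_l(y_2)=\frac{\xi_1y_2}{\xi_2-\kappa_ly_2}
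\]
through the origin. It is therefore locally divisible by $\prod_l(y_1-\varphi_l(y_2))$, and its $y$-derivatives of order less than $m$ vanish at $y=0$. Inverting the Fourier transform in (\ref{chi}), we see that $\langle V(x),V(x')\rangle-\langle U(x),U(x')\rangle$ vanishes to order $m$ on the diagonal:
\begin{equation}
\langle\partial^\alpha V,\partial^\beta V\rangle=\langle\partial^\alpha U,\partial^\beta U\rangle,\qquad|\alpha|+|\beta|\le2k+1. \label{gram}
\end{equation}

We finish with a moving-frame argument of the kind familiar from the rigidity of isometric immersions. Choose $N$ derivatives of $U$ of order at most $k$ as the columns of a matrix $M_U(x)$ that is invertible at one point, and hence almost everywhere. Let $M_V(x)$ consist of the same derivatives of $V$, and put $L=M_VM_U^{-1}:\mathbb C^N\to\ell^2$. By (\ref{gram}), $L^\dagger L=1$ and $L^\dagger\partial^\alpha V=\partial^\alpha U$ for $|\alpha|\le k+1$. Therefore
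\begin{equation}
\int|\partial^\alpha V-L\,\partial^\alpha U|^2\dd x=\int\bigl(|\partial^\alpha V|^2-|\partial^\alpha U|^2\bigr)\dd x=0,\qquad|\alpha|\le k+1,
\end{equation}
where the last equality follows from $|\hat V|=|\hat U|$. Differentiating $M_V=LM_U$ now gives $(\nabla L)M_U=0$. So $V=LU$ with a constant isometry $L$ on some ball, and by analyticity everywhere. This proves $\varrho=\varrho_0$.

The number of stacks must grow with the rank. A complete stack behind any fixed Collins system, astigmatic or not, samples $\chi$ only on an invertible linear image of the cone $\xi_1y_2=\xi_2y_1$. This is the zero set of a nonzero real quadratic form. Given $m$ stacks with forms $q_1,\dots,q_m$, define an operator $T$ by
\begin{equation}
\chi_T(\xi,y)=e^{-(|\xi|^2+|y|^2)/4}\prod_{l=1}^mq_l(\xi,y).
\end{equation}
For Hermite--Gauss modes $|\alpha\rangle,|\beta\rangle$, the function $\chi_{|\alpha\rangle\langle\beta|}$ is the same Gaussian times a polynomial. Its top-degree part is a nonzero multiple of $(y-i\xi)^\beta(y+i\xi)^\alpha$. So $T$ exists and is a combination of the operators $|\alpha\rangle\langle\beta|$ with $|\alpha|+|\beta|\le2m$. It is nonzero, it is Hermitian because $\chi_T$ is real and even, and it is traceless because $\chi_T(0,0)=0$.

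Let the range of $\varrho_0$ be the span of the modes with $|\alpha|\le k$. This state has order $k$ and rank $(k+1)(k+2)/2$. If $2m\le k$, then $\varrho_0+\lambda T$ is a state with the same $m$ stacks for all small real $\lambda$. Combining the two arguments, we have the following result.

\medskip\noindent\textbf{Theorem 3.} \emph{A two-dimensional beam of rank $N$ and order $k$, whose modes satisfy $e^{c|p|}\hat u_j\in L^2$, is determined among all states by $2k+2$ complete stacks: the lens-free one, and those behind any $2k+1$ parallel cylindrical lenses of distinct nonzero powers. This number is at most $2N$, and generically at most $1+\sqrt{8N-7}$. For the class of beams of order $k$ it is optimal within a factor of four, even if arbitrary Collins systems are allowed.}

\medskip
Finally we pass to the frequency domain. Replacing every mode by its Fourier transform places the lenses in the Fourier plane, and the stacks become the Collins intensities with $A=-t$ and $B=1-tK$. For $K=0$ they still belong to the family (\ref{radon}). The hypothesis of Theorem 1 becomes
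\begin{equation}
\int|\eta|^2|\psi(\eta)|^2\,\dd^2\eta<\infty,
\end{equation}
and that of Theorem 3 becomes $e^{c|x|}u_j\in L^2$. No smoothness is required in this form. Both hypotheses hold for any field of finite power that emerges from a bounded aperture.

To summarize, one cylindrical lens turns the Collins--Wigner relation of \cite{FH} into a measurement that identifies every coherent beam of finite divergence, or of finite width, among all partially coherent beams. In $d$ dimensions exactly $d-1$ cylindrical lenses are needed. The step that crosses the zeros of the field is the implication from (\ref{touch}) to $v=u$. These are uniqueness statements, and we have given no stability estimate. We have also not decided whether Theorem 1 extends to all of $L^2$, whether Theorem 3 holds without analyticity, or where between the orders $\sqrt N$ and $N$ the worst case for rank $N$ lies.

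\end{document}
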